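\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\co{\colon\thinspace}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title{Acyclic group-completion without countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

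\begin{document}

\begin{abstract}
We remove the countability hypothesis from the acyclic form of the group-completion theorem, and extend the theorem from monoids to categories. The resulting formula $\Omega BM\simeq M_\infty^+$ holds whenever $\pi_0(M)$ is a right denominator set in $H_\ast(M)$ and has cofinality at most $\aleph_1$. This bound is optimal: there is a homotopy commutative monoid with $\aleph_2$ components for which no telescope $M_\infty$ exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a topological monoid. If $\pi_0(M)$ is a right denominator set in the Pontryagin ring $H_\ast(M)$, then the group-completion theorem \cite{MS,Quillen} identifies $H_\ast(\Omega BM)$ with the ring of fractions $H_\ast(M)[\pi_0(M)^{-1}]$, however large $\pi_0(M)$ may be. Gritschacher \cite[Proposition 1.1]{Gritschacher} refines this to an acyclic map $M_\infty\to\Omega BM$ from a mapping telescope, under the further hypothesis that $\pi_0(M)$ contains a cofinal right stabilisation \emph{sequence}. This is a countability condition. We determine what happens when it is dropped.

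Acyclicity can be expressed without any telescope. For $\gamma\in\Omega BM$ let $\Phi(\gamma)$ be the homotopy fibre of $M\to\Omega BM$ over $\gamma$. Right multiplication by $t\in M$ gives a map $\Phi(\gamma)\to\Phi(\gamma t)$. We say that $M\to\Omega BM$ is \emph{stably acyclic} if for every $\gamma$ and every $k\geq -1$, each class in $\tilde H_k(\Phi(\gamma))$ is killed by one of these maps. For $k=-1$ this means that some $\Phi(\gamma t)$ is non-empty.

One can also use larger telescopes. A \emph{stabilisation diagram} is a homotopy coherent functor from a directed poset $I$ to the one-object category defined by $M$. Thus it consists of elements $m_{ij}\in M$ for $i\leq j$, paths $m_{ij}m_{jk}\simeq m_{ik}$, and higher coherences. We call it \emph{cofinal} if for all $i\in I$ and $s\in\pi_0(M)$ there is a $j\geq i$ such that $s$ is a left factor of $[m_{ij}]$. Homotopy colimits along right multiplication by the $m_{ij}$ define a telescope and a comparison map
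\[
f\co M_\infty:=\mathrm{hocolim}_I\, M\longrightarrow \mathrm{hocolim}_I\,\Omega BM\simeq\Omega BM\, .
\]
The setting of \cite{Gritschacher} is the case $I=\mathbb{N}$.

\begin{theorem}\label{thm:main}
For any topological monoid $M$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\pi_0(M)$ is a right denominator set in $H_\ast(M)$;
\item[(2)] the map $M\to\Omega BM$ is stably acyclic.
\end{enumerate}
If they hold, then $f\co M_\infty\to\Omega BM$ is acyclic for every cofinal stabilisation diagram.
\end{theorem}

Acyclicity of $f$ was first asserted in \cite[Remark 2]{MS}. For sequential telescopes it was proved by Randal-Williams \cite{RW} when $M$ is homotopy commutative (see also Miller and Palmer \cite{MP}), and by Gritschacher under hypothesis (1). Telescopes of arbitrary size are treated for $E_\infty$-monoids by Nikolaus \cite{Nikolaus} and Lehner \cite{Lehner}.

We prove Theorem \ref{thm:main} for all small $\infty$-categories, and so in particular for topologically enriched categories. The main step is the following.

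\begin{theorem}\label{thm:categories}
Let $\cC$ be a small $\infty$-category, let $(y_i)_{i\in I}$ be a directed diagram in $\cC$, and put $F(x)=\mathrm{hocolim}_i\,\cC(x,y_i)$. Suppose that $F$ sends every morphism of $\cC$ to an integral homology equivalence. Then for all $x$ and $i$ the comparison map from $F(x)$ to the space of paths from $x$ to $y_i$ in $B\cC$ is acyclic.
\end{theorem}

That the comparison map is a homology equivalence is the group-completion theorem for categories, as used by Tillmann \cite{Tillmann}. Galatius and Randal-Williams \cite[Appendix A]{GRW} obtain acyclicity by assuming that morphisms induce isomorphisms with all abelian local coefficients. By Theorem \ref{thm:categories}, constant coefficients are enough. The proof adapts the Eckmann--Hilton argument of \cite{Gritschacher}, which has a precursor in work of Wagoner \cite{Wagoner}. We apply it to the homotopy fibre of the comparison map instead of to abelian coverings, and we do not use the result of \cite{Gritschacher} itself.

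When $f$ is acyclic, the fundamental groups of $M_\infty$ have perfect commutator subgroups and $M_\infty^+\simeq\Omega BM$. One would therefore like to know whether (1) guarantees that a cofinal stabilisation diagram exists. Let $\cf(M)$, the \emph{cofinality} of $\pi_0(M)$, be the least cardinality of a subset $S\subseteq\pi_0(M)$ such that each element of $\pi_0(M)$ is a left factor of an element of $S$. A cofinal sequence can only exist if $\cf(M)\leq\aleph_0$.

\begin{theorem}\label{thm:existence}
Suppose that $\pi_0(M)$ is a right denominator set in $H_\ast(M)$. Then $M$ has a cofinal stabilisation diagram, and hence $\Omega BM\simeq M_\infty^+$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\cf(M)\leq\aleph_1$;
\item[(b)] for some integer $n\geq1$, we have $\cf(M)\leq\aleph_n$ and the Postnikov truncation $\tau_{\leq n-1}M$ has a cofinal stabilisation diagram;
\item[(c)] the monoid structure extends to an $E_2$-structure;
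\item[(d)] every commutator in a fundamental group of $M$ is killed by right multiplication by some element of $M$.
\end{enumerate}
In case \textup{(d)} the diagram can be chosen so that $f$ is a weak equivalence.
\end{theorem}

In general the answer is negative. It remains so if we assume homotopy commutativity and ask merely for a diagram of spaces.

\begin{theorem}\label{thm:counterexample}
There is a homotopy commutative topological monoid $M$ with $\aleph_2$ components, each a classifying space of a finite group, which has no cofinal stabilisation diagram. Moreover, there is no directed diagram of spaces $D$, with equivalences $D(i)\simeq M$, whose maps $D(i)\to D(j)$ are homotopic to right multiplications by elements $m_{ij}$ satisfying the cofinality condition.
\end{theorem}

So the bound in (a) is optimal, and a telescope-free formulation such as that of Theorem \ref{thm:main} cannot be avoided. It also follows that the statement ``every homotopy commutative monoid with at most $2^{\aleph_0}$ components has a cofinal stabilisation diagram'' is equivalent to the continuum hypothesis. Finally, the bound in (b) is optimal for every $n$.

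\begin{proposition}\label{prop:higher}
For each $n\geq1$ there is a homotopy commutative topological monoid $M$ with $\aleph_{n+1}$ components such that $\tau_{\leq n-1}M$ underlies an $E_\infty$-monoid, but $M$ has no cofinal stabilisation diagram.
\end{proposition}

The proof of (b) uses Goblot's method for the vanishing of derived limits \cite{Goblot}. The counterexamples use the free set theorems of Kuratowski \cite{Kuratowski} and Hajnal--M\'at\'e \cite{HM}. The idea of obstructing a lifting problem at $\aleph_2$ by a free set is taken from Wehrung \cite{Wehrung}.

\emph{Notation:} Homology has integer coefficients. Limits, colimits and fibres of spaces are meant in the homotopical sense, and we pass freely between topological monoids and $E_1$-monoids. Our $\infty$-categories are quasi-categories \cite{HTT}. Directed posets are non-empty, and $(-1)$-connected means non-empty.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:categories}}

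In this section and the next, $ab$ denotes the morphism $a$ followed by the morphism $b$. We write $\bB M$ for the $\infty$-category with one object associated with $M$.

Let $\cC$ be a small $\infty$-category and let $q\co\cC\to B\cC$ be its localisation at all morphisms. Write $P(x,y)$ for the space of paths from $x$ to $y$ in $B\cC$. Given a directed diagram $(y_i)_{i\in I}$ with transition morphisms $m_{ij}$, consider the map of presheaves
\[
f\co F=\colim_i\cC(-,y_i)\longrightarrow L=\colim_i P(-,y_i)\, .
\]
Each $P(x,y_i)\to L(x)$ is an equivalence, and $f_x\co F(x)\to L(x)$ is the comparison map. We first recall why it is a homology equivalence; compare \cite{BCL,Nikolaus}.

\begin{lemma}\label{lem:homology}
If $F$ sends all morphisms to homology equivalences, then each $f_x$ is a homology equivalence with connected fibres.
\end{lemma}
\begin{proof}
Let $q_!$ be the left adjoint of the restriction functor $q^\ast$ on presheaves. It preserves colimits and representables, so $f$ is the unit $F\to q^\ast q_!F$. The chain functor $C_\ast$, with values in the derived $\infty$-category of $\mathbb{Z}$, preserves colimits. Hence $C_\ast(f)$ is the unit $C_\ast F\to q^\ast q_!C_\ast F$. Since $q$ is a localisation, $q^\ast$ is fully faithful, and its image consists of the presheaves which invert all morphisms. By assumption $C_\ast F$ is one of these, so $C_\ast(f)$ is an equivalence.

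In particular, $f_x$ is bijective on $\pi_0$. The space $L(x)$ is empty or equivalent to a loop space, so its fundamental groups are abelian. As $f_x$ is surjective on $H_1$, it is surjective on fundamental groups. Thus its fibres are connected.
\end{proof}

\begin{lemma}\label{lem:monodromy}
Suppose that the maps $f_{y_i}$ have connected fibres. Let $x\in\cC$ and $\gamma\in L(x)$, and let $\Phi$ be the fibre of $f_x$ over $\gamma$. Then $\pi_1(L(x),\gamma)$ acts trivially on $H_\ast(\Phi)$.
\end{lemma}
\begin{proof}
Let $\gamma_i\in P(x,y_i)$ correspond to $\gamma$, and let $\Phi_i$ be the fibre of $\cC(x,y_i)\to P(x,y_i)$ over $\gamma_i$. Then $\Phi\simeq\colim_i\Phi_i$, so any class in $H_\ast(\Phi)$ is the image of some $\alpha\in H_\ast(\Phi_i)$.

Naturality of $f$ gives the right hand square of the commutative diagram
\[
\xymatrix{
\Phi_i\times F(y_i)\ar[r]\ar[d] & \cC(x,y_i)\times F(y_i)\ar[r]\ar[d] & F(x)\ar[d]^-{f_x}\\
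\{\gamma_i\}\times L(y_i)\ar[r] & P(x,y_i)\times L(y_i)\ar[r] & L(x)\, .
}
\]
The bottom composite is concatenation with $\gamma_i$, and so is an equivalence. Let $u\in F(y_i)$ be the image of the identity of $y_i$, and let $\Psi$ be the fibre of $f_{y_i}$ through $u$. The outer rectangle induces a map of vertical fibres
\[
\mu\co\Phi_i\times\Psi\to\Phi\, ,
\]
and $\mu(-,u)$ is the canonical map $\Phi_i\to\Phi$. On homology, $\mu$ is equivariant for the monodromy actions of $\pi_1(L(y_i),f(u))\cong\pi_1(L(x),\gamma)$. On the source this group acts through the factor $\Psi$ only. Since $\Psi$ is connected, it fixes $\alpha\times[u]$. Hence it fixes $\mu_\ast(\alpha\times[u])$, which is the given class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:categories}]
Let $\Phi$ be a fibre of $f_x$. By Lemma \ref{lem:homology} there is a fibre sequence of connected spaces $\Phi\to C\to D$, where $C\to D$ is a homology equivalence between components of $F(x)$ and $L(x)$. Let $k\geq1$ and assume inductively that $\tilde H_j(\Phi)=0$ for $j<k$. The Serre spectral sequence gives an exact sequence
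\[
H_{k+1}(C)\to H_{k+1}(D)\to H_k(\Phi)_{\pi_1(D)}\to H_k(C)\to H_k(D)\, .
\]
The outer maps are isomorphisms, so the coinvariants in the middle vanish. By Lemma \ref{lem:monodromy}, $H_k(\Phi)=0$.
\end{proof}

We now formulate the conditions of Theorem \ref{thm:main} for categories.

\begin{definition}
We say that $\cC$ \emph{has right denominators} if for every morphism $s\co x\to x'$ and every object $y$ the following hold:
\begin{enumerate}
\item[(D1)] for each $\alpha\in H_\ast(\cC(x,y))$ there are $t\co y\to z$ and $\beta\in H_\ast(\cC(x',z))$ with $\alpha t=s\beta$;
\item[(D2)] for each $\alpha\in H_\ast(\cC(x',y))$ with $s\alpha=0$ there is $t\co y\to z$ with $\alpha t=0$.
\end{enumerate}
For $\gamma\in P(x,y)$ let $\Phi(\gamma)$ be the fibre of $\cC(x,y)\to P(x,y)$ over $\gamma$. We call $\cC$ \emph{stably acyclic} if each class in each $\tilde H_k(\Phi(\gamma))$, $k\geq-1$, is killed by $\Phi(\gamma)\to\Phi(\gamma t)$ for some $t\co y\to z$. A directed diagram $(y_i)$ is \emph{cofinal} if for each $i$ and each $t\co y_i\to z$ there are $j\geq i$ and $u\co z\to y_j$ with $tu\simeq m_{ij}$.
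\end{definition}

For $\cC=\bB M$, conditions (D1) and (D2) are the definition of a right denominator set, and the other notions are those of the introduction.

\begin{lemma}\label{lem:cofinal}
If $\cC$ has right denominators and $(y_i)$ is cofinal, then every $f_x$ is acyclic.
\end{lemma}
\begin{proof}
We check the hypothesis of Theorem \ref{thm:categories} for $s\co x\to x'$. Given $\alpha\in H_\ast(\cC(x,y_i))$, write $\alpha t=s\beta$ and $tu\simeq m_{ij}$. Then $\alpha m_{ij}=s(\beta u)$, so $H_\ast(F(x'))\to H_\ast(F(x))$ is surjective. A class in its kernel is represented, for large $i$, by some $\alpha\in H_\ast(\cC(x',y_i))$ with $s\alpha=0$. By (D2) and cofinality, $\alpha m_{ij}=0$ for some $j$.
\end{proof}

This proves the last assertion of Theorem \ref{thm:main}. We prove the equivalence first for countable $\cC$, meaning that $\cC$ has countably many simplices.

\begin{lemma}\label{lem:countable}
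A countable $\infty$-category has right denominators if and only if it is stably acyclic.
\end{lemma}
\begin{proof}
Either condition implies \emph{amalgamation}: for $a\co x\to y$ and $s\co x\to x'$ there are $t$ and $b$ with $at\simeq sb$. For (D1) take $\alpha=[a]$ and compare components. If $\cC$ is stably acyclic, there is a $t$ such that $\Phi(s^{-1}at)$ is non-empty. This gives a morphism $b$ such that $sb$ and $at$ both lift to $\Phi(at)$. The difference of the lifts in $\tilde H_0$ is killed by some $t'$, and then $att'\simeq sbt'$.

Amalgamation and countability give a cofinal sequence $y_0\to y_1\to\cdots$ starting at any prescribed object, by the usual Fra\"{\i}ss\'e construction. At step $l$ take one morphism $t\co y_k\to z$ with $k\leq l$, and choose $m_{l,l+1}$ such that $m_{kl}m_{l,l+1}\simeq tb$ for some $b$. Arrange the steps so that every pair $(k,t)$ is eventually taken. For such a sequence, the fibre of $f_x$ over $\gamma\in P(x,y_0)\simeq L(x)$ is
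\begin{equation}\label{eq:fibre}
\colim_k\Phi(\gamma m_{0k})\, .
\end{equation}

If $\cC$ has right denominators, then (\ref{eq:fibre}) is acyclic by Lemma \ref{lem:cofinal}. So each reduced homology class of $\Phi(\gamma)$ is killed by some $m_{0k}$. Conversely, if $\cC$ is stably acyclic, then (\ref{eq:fibre}) is acyclic by cofinality. Hence $H_\ast F\cong H_\ast L$, and every morphism $s$ acts bijectively on $H_\ast F$. Surjectivity gives (D1) and injectivity gives (D2) for $y=y_0$. Since $y_0$ was arbitrary, the lemma follows.
\end{proof}

The general case follows by a L\"owenheim--Skolem argument.

\begin{lemma}\label{lem:reflection}
A small $\infty$-category $\cC$ has right denominators if and only if every countable simplicial subset lies in a countable quasi-category $\cD\subseteq\cC$ which has right denominators. The same is true for stable acyclicity.
\end{lemma}
\begin{proof}
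Each of the conditions says that every problem of a certain kind has a solution. For example, a problem for stable acyclicity is a pair $(\gamma,\alpha)$ with $\alpha\in\tilde H_\ast(\Phi(\gamma))$, and a solution is an edge $t$ which kills $\alpha$. Use $\mathrm{Ex}^\infty(\cC)$ as a model for $B\cC$, and use the standard simplicial models for mapping spaces and homotopy fibres. These constructions, as well as homology, are functorial, preserve countability, and commute with directed unions. The same is therefore true of the set of problems, and of the set of problems equipped with a solution.

By filling horns, $\cC$ is the directed union of the countable quasi-categories contained in it. Every problem for $\cC$ comes from one of these, which proves the ``if'' direction. For the converse, choose countable quasi-categories $\cD_0\subseteq\cD_1\subseteq\cdots\subseteq\cC$ such that $\cD_0$ contains the given subset and each of the countably many problems for $\cD_k$ acquires a solution in $\cD_{k+1}$. Their union is the required $\cD$.
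\end{proof}

By Lemmas \ref{lem:countable} and \ref{lem:reflection}, a small $\infty$-category has right denominators if and only if it is stably acyclic. Taking $\cC=\bB M$ completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:existence}}

We start with the two cases which involve no bound on cardinality.

\begin{proof}[Proof of \textup{(c)}]
The construction is essentially the one used for $E_\infty$-monoids in \cite{Nikolaus,Lehner}. The $\infty$-category $\bB M$ is monoidal, and its object is the unit. Tensoring with $s\in M$ therefore gives a natural transformation $\eta_s\co\bB M\times[1]\to\bB M$ from the identity to itself, with component $s$. Let $(s_\xi)_{\xi<\lambda}$ be a well-ordered family which meets every component of $M$ infinitely often, and let $I_\xi$ be the poset of finite subsets of $\xi$. Then $I_0$ is a point and $I_{\xi+1}=I_\xi\times[1]$. Define $\phi_\xi\co I_\xi\to\bB M$ by $\phi_{\xi+1}=\eta_{s_\xi}\circ(\phi_\xi\times\mathrm{id})$, taking unions at limit ordinals. For $\xi\notin V$, the functor $\phi_\lambda$ sends $V\subset V\cup\{\xi\}$ to $s_\xi$. So it is a cofinal stabilisation diagram.
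\end{proof}

\begin{proof}[Proof of \textup{(d)}]
We claim that for $k\geq-1$, each map $S^k\to\Phi(\gamma)$ extends over $D^{k+1}$ after composition with some $\Phi(\gamma)\to\Phi(\gamma t)$. The proof of Lemma \ref{lem:reflection} applies equally to the conjunction of (D1), (D2) and the hypothesis of (d). As the claim passes to directed unions, we may assume for its proof that $\bB M$ is countable. There is then a cofinal sequence. Its comparison map is acyclic, and its telescope has abelian fundamental groups. The kernel of an acyclic map on fundamental groups is perfect, so here it is trivial, and the map is an equivalence. Thus (\ref{eq:fibre}) is contractible, which proves the claim.

Let $\mathcal{E}\to\bB M$ be the $\infty$-category of elements of the presheaf $P(-,\ast)$. Its objects are the points of $\Omega BM$, and $\mathcal{E}(g,h)\simeq\Phi(gh^{-1})$. An element $t\in M$ defines a morphism $h\to t^{-1}h$, and composition with it is the map $\Phi(gh^{-1})\to\Phi(gh^{-1}t)$. By the claim, any two objects of $\mathcal{E}$ map to a common one, and any sphere in a mapping space becomes null after composition with a suitable morphism. Hence $\mathcal{E}$ is filtered, and colimits over it can be computed by restriction along a functor $I\to\mathcal{E}$ from a directed poset \cite[\S5.3.1]{HTT}.

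The stabilisation diagram $I\to\mathcal{E}\to\bB M$ has $F\simeq P(-,\ast)$. This presheaf inverts all morphisms, so the unit $f\co F\to q^\ast q_!F$ is an equivalence. Moreover, for all $i$ and $s$, the image of $1\in M$ from stage $i$ is divisible on the left by $s$ in $\pi_0(M_\infty)$. This says that the diagram is cofinal.
\end{proof}

For (b) we use Iwamura's lemma \cite[Lemma 1.6]{AR}: an infinite directed poset $K$ is the union of an increasing chain $(K_\xi)_{\xi<|K|}$ of directed subsets of cardinality less than $|K|$, which is continuous at limit ordinals. The next lemma is the analogue for spaces of Goblot's theorem \cite{Goblot}.

\begin{lemma}\label{lem:goblot}
Let $m\geq0$ and $c\geq m-1$ be integers, and let $K$ be a directed poset with $|K|<\aleph_m$. The limit of a $K^{\mathrm{op}}$-diagram of $c$-connected spaces is $(c-m)$-connected.
\end{lemma}
\begin{proof}
A finite directed poset has a greatest element, which settles the case of finite $K$, and so of $m=0$. For infinite $K$, take a chain $(K_\xi)$ as above and let $Y_\xi$ be the limit over $K_\xi^{\mathrm{op}}$. By induction on $m$ it is $(c-m+1)$-connected. Hence $Y_{\xi+1}\to Y_\xi$ has $(c-m)$-connected fibres. At limit ordinals $Y_\xi\simeq\lim_{\zeta<\xi}Y_\zeta$, and the space in question is $Y=\lim_\xi Y_\xi$. For $-1\leq k\leq c-m$, a map $S^k\to Y$ can therefore be extended over $D^{k+1}$ by transfinite recursion on $\xi$.
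\end{proof}

\begin{lemma}\label{lem:lifting}
Let $n\geq1$ and let $J$ be a directed poset with $|J|\leq\aleph_n$. Let $r\co\cD\to J$ be a functor from a small $\infty$-category which is surjective on objects, and such that $\cD(d,d')$ is $(n-1)$-connected whenever $r(d)\leq r(d')$. Then there is a directed diagram $(d_i)_{i\in I}$ in $\cD$ such that every element of $J$ lies below some $r(d_i)$.
\end{lemma}
\begin{proof}
Let $\Ind(\cD)$ be the $\infty$-category of presheaves of the form $G=\colim_{i\in I}\cD(-,d_i)$ with $I$ a directed poset. It is closed under filtered colimits \cite[\S5.3.5]{HTT}. Put $\supp(G)=\{r(d)\mid G(d)\neq\emptyset\}$. This is the downward closure of the set of all $r(d_i)$, and $G(d)$ is $(n-1)$-connected whenever $r(d)\in\supp(G)$. We have to find a $G$ with support $J$.

First let $G,G'\in\Ind(\cD)$ satisfy $\supp(G)\subseteq\supp(G')$, and suppose that the presheaf $G$ is $\aleph_n$-compact. We claim that there is a map $G\to G'$. The directed subsets $I'\subseteq I$ with $|I'|<\aleph_n$ form an $\aleph_n$-directed poset with union $I$. So the identity of $G$ factors through $G_{I'}=\colim_{i\in I'}\cD(-,d_i)$ for one of them. The space of maps $G_{I'}\to G'$ is $\lim_{i\in I'}G'(d_i)$, which is non-empty by Lemma \ref{lem:goblot}. This proves the claim.

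We now show by induction on $|K|$ that for each directed $K\subseteq J$ there is an object of $\Ind(\cD)$ whose support is the downward closure of $K$, and which is $\aleph_n$-compact if $|K|<\aleph_n$. For finite $K$ take a representable presheaf. Otherwise choose a chain $(K_\xi)_{\xi<|K|}$ as in Iwamura's lemma. We construct a transfinite sequence of $\aleph_n$-compact objects $G_\xi$, with support the downward closure of $K_\xi$. The objects $G_0$ and $G_{\xi+1}$ are supplied by the induction hypothesis, and the map $G_\xi\to G_{\xi+1}$ by the claim. At a limit ordinal $\xi<|K|\leq\aleph_n$ take the colimit. It is $\aleph_n$-compact because it is an $\aleph_n$-small colimit of such objects. Then $\colim_{\xi<|K|}G_\xi$ has the required properties. The case $K=J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \textup{(b)} and \textup{(a)}]
Let $M'=\tau_{\leq n-1}M$ and let $J\to\bB M'$ be a cofinal stabilisation diagram. Cofinality need only be tested on a set $S\subseteq\pi_0(M)=\pi_0(M')$ with $|S|\leq\aleph_n$. Close a point of $J$ under chosen upper bounds for pairs, and under chosen witnesses of cofinality for the elements of $S$. Replacing $J$ by the resulting subset, we may assume that $|J|\leq\aleph_n$.

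The fibres of $M\to M'$ are $(n-1)$-connected, so Lemma \ref{lem:lifting} applies to $\cD=J\times_{\bB M'}\bB M$. It gives a stabilisation diagram $I\to\cD\to\bB M$. In the homotopy category $\bB\pi_0(M)$ this is isomorphic to the restriction of the given diagram along a monotone map $I\to J$, and every element of $J$ lies below an element of the image. It is therefore cofinal. This proves (b).

The discrete monoid $\pi_0(M)$ is a right denominator set in its own homology $H_0(M)$, so it has a cofinal stabilisation diagram by (d). Thus (a) is the case $n=1$ of (b).
\end{proof}

\section{Proof of Theorem \ref{thm:counterexample}}\label{sec:counterexample}

Let $\Lambda$ be a set of cardinality $\aleph_2$. A \emph{labelled set} is a finite set with a map to $\Lambda$. The monoid $M$ will come from labelled sets under disjoint union, modified in two steps. First we twist the associator by a trilinear term, modelled on the first-order associators of Drinfeld \cite{Drinfeld}. Then we enlarge the automorphism groups, so that the twist can be read off from fundamental groups. In this section maps are composed in the usual order.

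For a set $T$ let $A(T)=\bF_3[T]^{\otimes3}$, which we also view as the finitely supported functions $T^3\to\bF_3$. Let $\Alt\co A(T)\to A(T)$ be the signed sum over the six permutations of the factors. For finite subsets $R,S,U\subseteq T$ put $e_R=\sum_{p\in R}p\in\bF_3[T]$ and
\[
\langle R,S,U\rangle=e_R\otimes e_S\otimes e_U-e_U\otimes e_S\otimes e_R\, .
\]
This symbol is additive for disjoint unions in each variable, and
\begin{equation}\label{eq:symbol}
\begin{gathered}
\langle R,S,U\rangle=-\langle U,S,R\rangle\, ,\\
\langle R,S,U\rangle+\langle S,U,R\rangle+\langle U,R,S\rangle=\Alt(e_R\otimes e_S\otimes e_U)\, .
\end{gathered}
\end{equation}

Let $\mathcal{G}$ be the groupoid of labelled sets in which a morphism $T\to T'$ is a pair $(a,\sigma)$, where $\sigma$ is a label-preserving bijection and $a\in A(T')$. Composition is $(a',\sigma')(a,\sigma)=(a'+\sigma'a,\sigma'\sigma)$. Define a tensor product by disjoint union on objects and by
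\[
(a_1,\sigma_1)\otimes(a_2,\sigma_2)=(a_1+a_2,\sigma_1\sqcup\sigma_2)
\]
on morphisms. As associator $(R\sqcup S)\sqcup U\to R\sqcup(S\sqcup U)$ take $(\langle R,S,U\rangle,\mathrm{can})$, where $\mathrm{can}$ is the canonical bijection. It is natural. The pentagon axiom is the identity
\[
\langle R\sqcup S,U,W\rangle+\langle R,S,U\sqcup W\rangle
=\langle R,S,U\rangle+\langle R,S\sqcup U,W\rangle+\langle S,U,W\rangle\, ,
\]
which holds by additivity. The symbol vanishes if an argument is empty, so $\mathcal{G}$ is monoidal with unit $\emptyset$. The morphisms $(0,\mathrm{swap})\co T\sqcup U\to U\sqcup T$ form a natural isomorphism. We do not require it to be a braiding.

For $R\subseteq T$ consider the subgroup
\[
K(R,T)=A(T\setminus R)+\Alt\big(e_R\otimes\bF_3[T\setminus R]^{\otimes2}\big)\subseteq A(T)\, ,
\]
and define the finite set
\[
X(T)=\{(R,a)\mid \emptyset\neq R\subseteq T,\ a\in A(T)/K(R,T)\}\, .
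\]
Then $X$ is a functor on $\mathcal{G}$, with $(b,\sigma)$ acting by $(R,a)\mapsto(\sigma R,\sigma a+b)$. For $T\subseteq T'$ we have $K(R,T)\subseteq K(R,T')$, so we can define
\[
\rho\co X(T)\to X(T')\, ,\qquad (R,a)\mapsto\big(R,\,a-\langle R,T\setminus R,T'\setminus T\rangle\big)\, .
\]

\begin{lemma}\label{lem:lax}
The maps $X(T)\sqcup X(U)\to X(T\sqcup U)$, given by $\rho$ on both summands, make $X$ a lax monoidal functor from $\mathcal{G}$ to sets under disjoint union. They commute with the swap isomorphisms.
\end{lemma}
\begin{proof}
Naturality holds because $A(U)\subseteq K(R,T\sqcup U)$ for $R\subseteq T$, and symmetrically. Compatibility with units and swaps is immediate. For associativity let $(R,a)\in X(T)$. Applying $\rho$ twice, first adjoining $U$ and then $W$, has the same effect as adjoining $U\sqcup W$ at once and then subtracting $\langle R,U,W\rangle$. For the ordered triples $(T,U,W)$, $(U,T,W)$ and $(U,W,T)$, the two sides of the associativity axiom therefore differ on $(R,a)$ by
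\begin{gather*}
\langle T,U,W\rangle-\langle R,U,W\rangle\, ,\\
\langle U,T,W\rangle-\langle R,U,W\rangle+\langle R,W,U\rangle\, ,\\
\langle U,W,T\rangle+\langle R,W,U\rangle\, ,
\end{gather*}
respectively. Modulo $A((T\setminus R)\sqcup U\sqcup W)$ we may replace $T$ by $R$. By (\ref{eq:symbol}) the three expressions then become $0$, $-\Alt(e_R\otimes e_U\otimes e_W)$ and $0$. So all of them lie in $K(R,T\sqcup U\sqcup W)$.
\end{proof}

Let $\mathcal{H}$ be the groupoid with the same objects as $\mathcal{G}$, whose morphisms $T\to T'$ are the pairs $(v,g)$ with $g\in\mathcal{G}(T,T')$ and $v\in\bF_3[X(T')]$. Composition and tensor product are
\[
(v',g')(v,g)=(v'+g'v,g'g)\, ,\qquad (v_1,g_1)\otimes(v_2,g_2)=(\rho v_1+\rho v_2,g_1\otimes g_2)\, .
\]
Lemma \ref{lem:lax} says that $\otimes$ is a functor, and that the associator, unitors and swap of $\mathcal{G}\subseteq\mathcal{H}$ remain natural on $\mathcal{H}$. Let $M$ be the classifying space of a small strict monoidal groupoid which is monoidally equivalent to $\mathcal{H}$. It is a topological monoid, and the swap makes it homotopy commutative. Its components are classifying spaces of finite groups, and $\pi_0(M)$ is the free commutative monoid on $\Lambda$.

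Suppose now that there is a diagram $D$ as in Theorem \ref{thm:counterexample}, indexed by $I$. Note that a cofinal stabilisation diagram would provide one. After restricting to the elements above a given one, we may assume that $I$ has a least element $o$.

\begin{lemma}\label{lem:cochain}
There is an increasing family of non-empty finite sets $(T_i)_{i\in I}$, whose union $T_\infty$ has cardinality at least $\aleph_2$, and there are elements $\kappa_{ijk}\in K(T_i,T_k)$ for $i\leq j\leq k$, such that
\begin{equation}\label{eq:coboundary}
\kappa_{jkl}-\kappa_{ikl}+\kappa_{ijl}-\kappa_{ijk}=\langle T_j\setminus T_i,\,T_k\setminus T_j,\,T_l\setminus T_k\rangle
\end{equation}
in $A(T_\infty)$ for all $i\leq j\leq k\leq l$.
\end{lemma}
\begin{proof}
Choose a point of $D(o)$ in the component of a non-empty labelled set. This makes $D$ a diagram of pointed spaces. Taking fundamental groups, we obtain labelled sets $T_i$ and homomorphisms $h_{ij}\co\Aut_{\mathcal{H}}(T_i)\to\Aut_{\mathcal{H}}(T_j)$ with $h_{ii}=\mathrm{id}$ and $h_{jk}h_{ij}=h_{ik}$. Since $D(i)\to D(j)$ is homotopic to a right multiplication,
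\[
h_{ij}(g)=g_{ij}\,(g\otimes\mathrm{id})\,g_{ij}^{-1}
\]
for some morphism $g_{ij}\co T_i\sqcup U_{ij}\to T_j$ of $\mathcal{H}$, where $U_{ij}$ represents $[m_{ij}]$. Let $(b_{ij},\sigma_{ij})$ be the image of $g_{ij}$ in $\mathcal{G}$.

Regard $X(T_i)$ as the basis of the abelian normal subgroup $\bF_3[X(T_i)]$ of $\Aut_{\mathcal{H}}(T_i)$. Then $h_{ij}$ restricts to the map $X(T_i)\to X(T_j)$ given by $\rho$ followed by $(b_{ij},\sigma_{ij})$. Evaluating on pairs $(R,a)$ with $|R|=1$ shows that the injections $\sigma_{ij}|_{T_i}$ form a directed system. We may thus treat them as inclusions of subsets of the colimit $T_\infty$. By cofinality every label occurs in $T_\infty$, so $|T_\infty|\geq\aleph_2$.

With these identifications,
\[
h_{ij}(R,a)=\big(R,\,a-\langle R,T_i\setminus R,T_j\setminus T_i\rangle+b_{ij}\big)\, .
\]
Evaluating $h_{jk}h_{ij}=h_{ik}$ on $(T_i,0)$, we find that
\[
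\kappa_{ijk}:=\langle T_i,\,T_j\setminus T_i,\,T_k\setminus T_j\rangle-b_{jk}+b_{ik}-b_{ij}
\]
lies in $K(T_i,T_k)$. The terms involving $b$ cancel on the left of (\ref{eq:coboundary}). If $R=T_i$ and $S,U,W$ are the three successive differences, what remains is
\[
\langle R\sqcup S,U,W\rangle-\langle R,S\sqcup U,W\rangle+\langle R,S,U\sqcup W\rangle-\langle R,S,U\rangle\, ,
\]
which equals $\langle S,U,W\rangle$.
\end{proof}

We will show that these equations are inconsistent, using the following case of a theorem of Hajnal and M\'at\'e \cite{HM}. We include the short proof.

\begin{lemma}\label{lem:free}
Let $|Q|\geq\aleph_2$, and let $\psi$ assign a finite set to each two-element subset of $Q$. Then there is a five-element subset $Z\subseteq Q$ such that $\psi(V)\cap Z\subseteq V$ for all two-element subsets $V\subseteq Z$.
\end{lemma}
\begin{proof}
Choose successively disjoint subsets $Q_1,\dots,Q_5$ of cardinality $\aleph_1$ such that $Q_k$ misses $\psi(V)$ for all $V\subseteq Q_1\cup\dots\cup Q_{k-1}$. For $k=5,4,\dots,1$ in turn, pick $z_k\in Q_k$, and shrink $Q_1,\dots,Q_{k-1}$ to uncountable subsets such that $p'\notin\psi(\{p,z_k\})$ for all distinct $p,p'$ in their union. Then $Z=\{z_1,\dots,z_5\}$ is as required.

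To perform the shrinking, use the $\Delta$-system lemma to arrange that for each $j<k$ the sets $\psi(\{p,z_k\})$, $p\in Q_j$, are pairwise disjoint outside a finite root. Discard the points of all these roots. Now select points from $Q_1,\dots,Q_{k-1}$ in rotation, by a recursion of length $\omega_1$. This is possible because each point already selected excludes only finitely many candidates.
\end{proof}

Fix $p_0\in T_o$ and let $Q=T_\infty\setminus T_o$. By induction on $|V|$, choose a monotone map $V\mapsto i(V)$ from the finite subsets of $Q$ to $I$, with $i(\emptyset)=o$ and $V\subseteq T_{i(V)}$. In subscripts we write $V$ for $i(V)$. Lemma \ref{lem:free} gives a five-element set $Z\subseteq Q$ such that $T_V\cap Z=V$ for all $V\subseteq Z$ with $|V|=2$. By monotonicity the same holds when $|V|\leq1$. For distinct $p,p'\in Z$ put
\[
c(p,p')=\kappa_{\emptyset,\{p\},\{p,p'\}}(p,p',p_0)\in\bF_3\, .
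\]

\begin{lemma}\label{lem:triangle}
For each three-element subset $Y\subseteq Z$, the sum of $c(p,p')$ over the six ordered pairs of distinct elements of $Y$ equals $2$.
\end{lemma}
\begin{proof}
Write $Y=\{p_1,p_2,p_3\}$, so that $T_V\cap Y=V$ for all $V\subseteq Y$. Define a linear form on $A(T_\infty)$ by
\[
\ell(a)=a(p_1,p_2,p_3)-a(p_0,p_2,p_3)-a(p_1,p_0,p_3)-a(p_1,p_2,p_0)\, .
\]
For $\sigma\in\Sigma_3$ let $V_\sigma=\{p_{\sigma(1)}\}$ and $W_\sigma=\{p_{\sigma(1)},p_{\sigma(2)}\}$. Apply $\ell$ to (\ref{eq:coboundary}) for the chain $\emptyset\subset V_\sigma\subset W_\sigma\subset Y$, multiply by $\sgn(\sigma)$, and sum over $\sigma$. On the right, $p_0$ lies in none of the three differences. The identity and the order-reversing permutation each contribute $1$, and the others contribute $0$. On the left the two middle terms cancel in pairs. Hence
\begin{equation}\label{eq:stokes}
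\sum_\sigma\sgn(\sigma)\big(\ell(\kappa_{V_\sigma,W_\sigma,Y})-\ell(\kappa_{\emptyset,V_\sigma,W_\sigma})\big)=2\, .
\end{equation}

On triples with at least one entry in $R$, an element of $K(R,T)$ agrees with $\Alt(e_R\otimes w)$ for some $w\in\bF_3[T\setminus R]^{\otimes2}$. So on such triples it is alternating, it is unchanged when an entry in $R$ is replaced by another point of $R$, and it vanishes when two entries lie in $R$.

For $\kappa_{V_\sigma,W_\sigma,Y}$, the set $R=T_{V_\sigma}$ contains $p_0$ and $p_{\sigma(1)}$. The first term of $\ell$ cancels the term in which $p_0$ replaces $p_{\sigma(1)}$, and the other two terms vanish. Thus $\ell(\kappa_{V_\sigma,W_\sigma,Y})=0$.

The element $\kappa_{\emptyset,V_\sigma,W_\sigma}$ lies in $A(T_{W_\sigma})$, and $p_{\sigma(3)}\notin T_{W_\sigma}$. So the only term of $\ell$ which contributes is the one in which $p_0$ replaces $p_{\sigma(3)}$. By alternation,
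\[
\ell(\kappa_{\emptyset,V_\sigma,W_\sigma})=-\sgn(\sigma)\,c(p_{\sigma(1)},p_{\sigma(2)})\, .
\]
Substituting into (\ref{eq:stokes}) proves the lemma.
\end{proof}

Add up Lemma \ref{lem:triangle} over the ten three-element subsets of $Z$. Each ordered pair occurs three times, so we obtain $0=20$ in $\bF_3$. This contradiction proves Theorem \ref{thm:counterexample}.

\section{Proof of Proposition \ref{prop:higher}}

This time we twist a higher associator, which is most easily done by writing down the $\infty$-category $\bB M$. Put $d=n+2\geq3$, let $|\Lambda|=\aleph_{n+1}$, and now let $A(T)=\bF_2[T]^{\otimes d}$. We represent labelled sets by words in $\Lambda$, so that disjoint union becomes concatenation and is strictly associative. Let $N$ be the symmetric monoidal groupoid of words and label-preserving bijections.

The Duskin nerve $\mathcal{N}$ of $N$ is a quasi-category which models $\bB N$, see \cite{Duskin}. A $k$-simplex consists of words $T_{ij}$ for $0\leq i\leq j\leq k$, together with label-preserving injections between them which are functorial for inclusions of intervals $[i,j]$, such that $T_{il}$ is the disjoint union of the images of $T_{ij}$ and $T_{jl}$ whenever $i\leq j\leq l$.

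For $\epsilon\in\{0,1\}$ define a simplicial set $\cC_\epsilon$ over $\mathcal{N}$ as follows. A $k$-simplex is a $k$-simplex $(T_{ij})$ of $\mathcal{N}$ together with a normalised $(d-1)$-cochain $b$ on $\Delta^k$, with values in $A(T_{0k})$, such that
\begin{gather}
b(i_0,\dots,i_{d-1})\in A(T_{i_0i_{d-1}})\, ,\label{eq:support}\\
(\delta b)(i_0,\dots,i_d)=\epsilon\cdot e_{T_{i_0i_1}}\otimes\dots\otimes e_{T_{i_{d-1}i_d}}\, .\label{eq:twist}
\end{gather}
The right hand side of (\ref{eq:twist}) is a normalised cocycle, being a multiple of the $d$-th cup power of the $1$-cocycle $(i,j)\mapsto e_{T_{ij}}$.

\begin{lemma}
The simplicial set $\cC_\epsilon$ is an $\infty$-category with one object. Its endomorphism monoid $M_\epsilon$ is homotopy commutative, and $\tau_{\leq n-1}M_\epsilon\simeq\tau_{\leq n-1}N$ as $E_1$-monoids.
\end{lemma}
\begin{proof}
We check that $\cC_\epsilon\to\mathcal{N}$ is an inner fibration, by extending $b$ from an inner horn $\Lambda^k_j$ to $\Delta^k$. For $k<d$ extend by zero. For $k=d$, equation (\ref{eq:twist}) determines $b$ on the missing face. Condition (\ref{eq:support}) holds there because this face contains the vertices $0$ and $k$. For $k>d$ the cochain is already defined. The only equation not yet imposed is the one on the missing face when $k=d+1$, and it follows from the others since both sides of (\ref{eq:twist}) are cocycles.

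The induced map of right mapping spaces $M_\epsilon\to N$ is therefore a Kan fibration. A $k$-simplex of its fibre over $T$ is a normalised $(d-1)$-cocycle on $\Delta^{k+1}$ with values in $A(T)$ which vanishes on the face spanned by $0,\dots,k$. This is the same as a normalised $n$-cocycle on $\Delta^k$. So the fibre is $K(A(T),n)$, which gives the assertion about truncations.

Concatenation of words and addition of cochains make $\cC_0$ a simplicial monoid. By the Eckmann--Hilton argument, $M_0$ is homotopy commutative. To compare it with $M_1$, let $W_k$ be the simplicial set whose $m$-simplices are the maps $\Delta^k\times\Delta^m\to\cC_\epsilon$ which are constant on each $\{i\}\times\Delta^m$. Then $W_1$ is a model for $M_\epsilon$, with multiplication given by
\[
W_1\times W_1\xleftarrow{\ \simeq\ }W_2\longrightarrow W_1\, .
\]
For $k\leq2<d$, every $d$-simplex of $\Delta^k\times\Delta^m$ has two consecutive vertices in the same $\{i\}\times\Delta^m$. The word on the edge between them is empty, so the right hand side of (\ref{eq:twist}) vanishes. Thus the displayed diagram does not depend on $\epsilon$, and $M_1\simeq M_0$ as $H$-spaces.
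\end{proof}

Let $M=M_1$. It has $\aleph_{n+1}$ components, and it remains to exclude a cofinal stabilisation diagram. Suppose that $I\to\cC_1$ is one. We may assume that $I$ has a least element $o$. The sets $T_i:=T_{oi}$ form a directed system of injections. Regard them as subsets of their colimit $T_\infty$, so that $T_{ij}=T_j\setminus T_i$. Then the diagram provides a cochain $b$ on the nerve of $I$, with values in $A(T_\infty)$, which satisfies (\ref{eq:support}) and (\ref{eq:twist}) with $\epsilon=1$. By cofinality, $|T_\infty|\geq\aleph_{d-1}$.

As in Section \ref{sec:counterexample}, choose a monotone map $V\mapsto i(V)$ from the finite subsets of $T_\infty$ to $I$ such that $V\subseteq T_V:=T_{i(V)}$. Kuratowski's theorem \cite{Kuratowski} says: \emph{if $|Q|\geq\aleph_{d-1}$ and $\psi$ assigns a finite subset of $Q$ to each $(d-1)$-element subset of $Q$, then there is a $d$-element subset $Z\subseteq Q$ with $p\notin\psi(Z\setminus\{p\})$ for all $p\in Z$.} Applying this to $\psi(V)=T_V$ and using monotonicity, we find a set $Z=\{p_1,\dots,p_d\}$ with $T_V\cap Z=V$ for all $V\subseteq Z$.

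Restrict $b$ to the poset of subsets of $Z$, and let $\beta$ be the $\bF_2$-valued cochain given by the coefficient of $p_1\otimes\dots\otimes p_d$. We sum $\delta\beta$ over the $d!$ maximal chains $\emptyset=V_0\subset\dots\subset V_d=Z$ in two ways. By (\ref{eq:twist}), only the chain with $V_k=\{p_1,\dots,p_k\}$ contributes, and the sum is $1$. On the other hand, expand each $\delta\beta$ as a sum over faces. The inner faces cancel in pairs. On the two outer faces $\beta$ vanishes by (\ref{eq:support}), because neither $T_{V_d}\setminus T_{V_1}$ nor $T_{V_{d-1}}\setminus T_{V_0}$ contains $Z$. So the sum is $0$. This contradiction proves Proposition \ref{prop:higher}.

\begin{thebibliography}{GRW17}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

\bibitem[BCL18]{BCL}
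C.~Braun, J.~Chuang, and A.~Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. \textbf{328} (2018), 555--622.

\bibitem[Dri90]{Drinfeld}
V.~G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem[Dus02]{Duskin}
J.~W. Duskin, \emph{Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories}, Theory Appl. Categ. \textbf{9} (2002), 198--308.

\bibitem[GRW17]{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. (2) \textbf{186} (2017), 127--204.

\bibitem[Gob70]{Goblot}
R.~Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) \textbf{94} (1970), 251--255.

\bibitem[Gri17]{Gritschacher}
S.~Gritschacher, \emph{Acyclicity in the group-completion theorem}, arXiv:1709.02036.

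\bibitem[HM75]{HM}
A.~Hajnal and A.~M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, Logic Colloquium '73, North-Holland, 1975, pp.~347--379.

\bibitem[Kur51]{Kuratowski}
C.~Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem[Leh24]{Lehner}
G.~Lehner, \emph{Group completion via the action $\infty$-category}, arXiv:2405.12118.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton University Press, 2009.

\bibitem[MS76]{MS}
D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[MP15]{MP}
J.~Miller and M.~Palmer, \emph{A twisted homology fibration criterion and the twisted group-completion theorem}, Q. J. Math. \textbf{66} (2015), 265--284.

\bibitem[Nik17]{Nikolaus}
T.~Nikolaus, \emph{The group completion theorem via localizations of ring spectra}, expository note, 2017.

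\bibitem[Qui94]{Quillen}
D.~Quillen, \emph{On the group completion of a simplicial monoid}, Appendix Q in E.~M. Friedlander and B.~Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. \textbf{110} (1994), no.~529.

\bibitem[RW13]{RW}
O.~Randal-Williams, \emph{`Group-completion', local coefficient systems and perfection}, Q. J. Math. \textbf{64} (2013), 795--803.

\bibitem[Til97]{Tillmann}
U.~Tillmann, \emph{On the homotopy of the stable mapping class group}, Invent. Math. \textbf{130} (1997), 257--275.

\bibitem[Wag72]{Wagoner}
J.~B. Wagoner, \emph{Delooping classifying spaces in algebraic $K$-theory}, Topology \textbf{11} (1972), 349--370.

\bibitem[Weh98]{Wehrung}
F.~Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\end{thebibliography}

\end{document}
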